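\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\F{\mathbf{F}}
\def\f{\mathbf{f}}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\def\H{\mathbf{H}}
\def\W{\mathbf{W}}
\def\X{\mathbf{X}}
\def\D{\mathrm{D}}
\def\M{\mathrm{M}}
\def\gind{\mathrm{g}}
\def\pind{\mathrm{p}}
\def\qind{\mathrm{q}}
\def\heat{\mathcal{L}}
\def\dt{\tfrac{d}{dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entire area decreasing graphs in codimension two]{A mean value inequality for the flow of entire area decreasing graphs in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

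\begin{abstract}
\textsc{Savas-Halilaj} and \textsc{Smoczyk} proved that the graphical mean curvature flow of a uniformly area decreasing map $\f:\R^m\to\R^2$ exists for all time, and that for asymptotically conical initial data the normalized flow converges to a self-expander. We give a short proof of this theorem that uses neither a blow-up argument nor a \textsc{Bernstein} theorem. Both parts follow from one mean value inequality for \textsc{Jacobi} fields. The constants in our curvature decay estimates depend only on $m$ and on the area decreasing constant, and the convergence is exponential.
\end{abstract}
\maketitle

\section*{Introduction and summary}

By the work of \textsc{Ecker} and \textsc{Huisken} \cite{EH}, an entire graph of bounded slope and codimension one can be moved by its mean curvature for all time. If it is conical at infinity, then after rescaling it approaches a self-expander. In higher codimension there are singular minimal graphs of bounded slope \cite{LO}, and a finer condition on the differential is needed.

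Let $m\ge2$, and let $\M_0$ be the graph of a smooth map $\f_0:\R^m\to\R^2$. The mean curvature flow
\begin{equation}\tag{MCF}\label{mcf}
\dt\F=\H
\end{equation}
of $\M_0$ consists of graphs $\M_t$ precisely when the corresponding maps solve
\begin{equation}\tag{MCF$'$}\label{graph}
\partial_t\f=\gind^{ij}\f_{ij},\qquad \gind_{ij}=\delta_{ij}+\langle\f_i,\f_j\rangle,\qquad\f(\cdot,0)=\f_0 .
\end{equation}
In terms of the singular values $\lambda_1,\lambda_2$ of $\D\f$, put
$$\pind:=\frac{1-\lambda_1^2\lambda_2^2}{(1+\lambda_1^2)(1+\lambda_2^2)}\le1 .$$
The map is \emph{uniformly area decreasing} if $\pind\ge\varepsilon$ for some $\varepsilon>0$. Its graph is \emph{asymptotically conical} if there are constants $c,\delta>0$ with
\begin{equation}\tag{C}\label{cone}
|\F^\perp|\le c\,(1+|\F|)^{1-\delta},
\end{equation}
where $\perp$ stands for the normal component. Suppose that $\pind\ge\varepsilon$ on $\M_0$, and that the second fundamental form $A$ of $\M_0$ and each of its covariant derivatives are bounded. \textsc{Savas-Halilaj} and \textsc{Smoczyk} \cite[Theorem 5.3, Proposition 6.3 and Theorem 6.4]{SS} proved that the flow then exists for all time, preserves $\pind\ge\varepsilon$, and has $t^{\ell+1}|\nabla^\ell A|^2$ bounded for each $\ell$. If $\M_0$ also satisfies \eqref{cone}, they showed that $\M_t/\sqrt{2t+1}$ converges smoothly to a self-expander.

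Their proof follows a scheme used by \textsc{Chau}, \textsc{Chen} and \textsc{He} \cite{CCH} for \textsc{Lagrangian} graphs; see also \cite{Lubbe} for $m=2$. One first estimates $\H$, so that blow-up limits are minimal, and then excludes these limits by a \textsc{Bernstein} theorem, in this case that of \textsc{Assimos} and \textsc{Jost} \cite{AJ}. The preservation of $\pind\ge\varepsilon$ and of \eqref{cone} requires further evolution inequalities and an extended maximum principle.

The purpose of this note is to prove the same results without any of these steps. They are Theorems \ref{longtime} and \ref{asymp} below. The key observation, made in Section \ref{sec3}, is that for a \textsc{Jacobi} field $\xi$ along the flow and a large even number $N$ the function
$$\frac{|\xi|^N}{(N\sqrt{\pind}-1)^{N-1}}$$
is a subsolution of the heat equation, with no gradient term. By \textsc{Huisken}'s monotonicity formula, $|\xi|^N$ is therefore controlled by its Gaussian mean at any earlier time. In Section \ref{sec4} we apply this to the fields generated by translations. This gives a modulus of continuity for $\D\f$, and with it the curvature estimate. In Section \ref{sec5} we apply it to the field generated by dilations, and the convergence follows by integration in time. Apart from the monotonicity formula, we quote only short time existence, the standard evolution equations of $\H$ and $|\nabla^\ell A|^2$, and the \textsc{Poincar\'e} inequality on a ball.

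Several ingredients have a history. The inequality for $\sqrt\pind$ in Lemma \ref{evolq} is due to \textsc{Smoczyk}, \textsc{Tsui} and \textsc{Wang} \cite{STW} for $m=2$, and to \textsc{Assimos}, \textsc{Savas-Halilaj} and \textsc{Smoczyk} \cite{ASS} in general; we include a short derivation. The dilation field is the one used in \cite{EH} and \cite{SS}, where its squared length is divided by $\pind$ or by its analogue. Shifting the denominator and passing to a high power is modeled on \textsc{Kendall}'s convex version \cite{Kendall} of the quotient of \textsc{J\"ager} and \textsc{Kaul} \cite{JK}. The use of the monotonicity formula to bound a weighted integral of $|A|^2$ goes back to \textsc{Wang} \cite{Wang}, who combines it with a blow-up and \textsc{White}'s regularity theorem \cite{White}; see \cite{LW} for a recent application. Finally, the selection of a scale of small energy in Proposition \ref{modulus} is familiar from the theory of harmonic maps into convex balls \cite{HJW}.

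\section{A mean value inequality for entire graphs}\label{sec1}

We call a smooth solution $\f$ of \eqref{graph} \emph{regular} if each derivative $\D^\ell\f$, $\ell\ge1$, is bounded on compact time intervals. The $\R^m$-component of $\H$ is then bounded on such intervals, and its flow reparametrizes the graphs as a solution of \eqref{mcf}. We write $\dt$ for the time derivative in that parametrization, and set
$$\heat:=\dt-\Delta .$$
Functions on $\M_t$ will nevertheless be regarded as functions of $(\x,t)$, so that $\F=(\x,\f)$. From $\Delta\F=\H$ we get $\heat\x=0$ and $\heat\f=0$. Hence $\heat u=\partial_tu-\gind^{ij}u_{ij}$ by the chain rule.

At a given point choose orthonormal bases $\{\alpha_i\}$ of $\R^m$ and $\{\beta_1,\beta_2\}$ of $\R^2$ with $\D\f(\alpha_a)=\lambda_a\beta_a$ for $a=1,2$ and $\D\f(\alpha_i)=0$ for $i\ge3$. Put $c_a=(1+\lambda_a^2)^{-1/2}$ and $s_a=\lambda_ac_a$. The vectors
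$$e_a=(c_a\alpha_a,s_a\beta_a),\qquad e_i=(\alpha_i,0)\quad(i\ge3),\qquad\nu_a=(-s_a\alpha_a,c_a\beta_a)$$
form orthonormal bases of the tangent and normal spaces, and
\begin{equation}\label{frame}
(0,\beta_a)=s_ae_a+c_a\nu_a .
\end{equation}
Since $\det\gind=(c_1c_2)^{-2}$, it follows that
\begin{equation}\label{perp}
(\det\gind)^{-1/2}|w|\le|(0,w)^\perp|\le|w|,\quad\text{for all }w\in\R^2 .
\end{equation}
In the coordinates $\x$ we have $A_{ij}=(0,\f_{ij})^\perp$, so $|A|\le|\D^2\f|$. By differentiation, $\nabla^\ell A$ equals $(0,\D^{\ell+2}\f)^\perp$ plus a polynomial in $\D^2\f,\dots,\D^{\ell+1}\f$ with coefficients smooth in $\D\f$. Thus, given a bound for $|\D\f|$, bounds for $|\nabla^jA|$, $0\le j\le\ell$, are equivalent to bounds for $|\D^{j+2}\f|$, $0\le j\le\ell$. By scaling, the same holds with weights $r^{j+1}$, for any $r>0$.

By a \emph{subsolution} we mean a $C^2$-function $u\ge0$ with $\heat u\le0$ which, together with its derivatives up to order two, grows at most polynomially in $\x$. For fixed $(\x_0,t_0)$ and $t<t_0$ let
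$$\rho:=(4\pi\tau)^{-m/2}\exp\Bigl(-\frac{|\F-\F(\x_0,t_0)|^2}{4\tau}\Bigr),\qquad\tau:=t_0-t,$$
and let $d\gamma:=(4\pi)^{-m/2}e^{-|\z|^2/4}d\z$, a probability measure on $\R^m$.

\begin{proposition}[Mean value inequality]\label{mvi}
Let $\f$ be a regular solution on $[t_0-r^2,t_0]$ with $\sqrt{\det\gind}\le J$. Then every subsolution $u$ satisfies
$$u(\x_0,t_0)+\int_{t_0-r^2}^{t_0}\int_{\M_t}|\heat u|\,\rho\,d\mu_t\,dt\le J\int_{\R^m}u(\x_0+r\z,t_0-r^2)\,d\gamma(\z).$$
\end{proposition}

\begin{proof}
The monotonicity formula of \textsc{Huisken} \cite{Huisken}, which holds in any codimension \cite{Hamilton}, states that
$$\frac{d}{dt}\int_{\M_t}u\rho\,d\mu_t=\int_{\M_t}(\heat u)\rho\,d\mu_t-\int_{\M_t}u\rho\,\Bigl|\H+\frac{(\F-\F(\x_0,t_0))^\perp}{2\tau}\Bigr|^2d\mu_t .$$
The Gaussian decay of $\rho$ justifies it for functions of polynomial growth; see \cite[Chapter 4]{Ecker}. Drop the last term and integrate in time. As $t\to t_0$, the integral of $u\rho$ tends to $u(\x_0,t_0)$. At time $t_0-r^2$ use $|\F-\F(\x_0,t_0)|\ge|\x-\x_0|$ and $d\mu_t\le J\,d\x$.
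\end{proof}

In particular, a subsolution never exceeds $J$ times its initial supremum.

\begin{corollary}\label{height}
In the same situation, $|\f(\x_0,t_0)-\f(\x_0,t_0-r^2)|\le\sqrt{2mJ}\,\sup|\D\f|\,r$.
\end{corollary}

\begin{proof}
Take $u=|\f-\f(\x_0,t_0-r^2)|^2$. Then $\heat u=-2|\nabla\f|^2$, and $\int|\z|^2d\gamma=2m$.
\end{proof}

\section{Short time existence}\label{sec2}

The two facts in this section are standard and do not involve the area decreasing condition.

\begin{proposition}[Short time existence]\label{short}
If $\D^\ell\f_0$ is bounded for each $\ell\ge1$, then \eqref{graph} has a regular solution on some interval $[0,T]$, $T>0$. Two regular solutions with the same initial data coincide.
\end{proposition}

\begin{proof}
The existence statement is \cite[Proposition 5.1]{CCH}. Let $\f$ and $\hat\f$ be regular on $[0,T]$ with the same initial data, and put $w=\f-\hat\f$. On the graph of $\f$ we have $\heat w=(\gind^{ij}-\hat\gind^{ij})\hat\f_{ij}$. So $|\heat w|\le c|\nabla w|$ for some constant $c$, and
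$$\heat|w|^2\le2c|w||\nabla w|-2|\nabla w|^2\le c^2|w|^2 .$$
The subsolution $e^{-c^2t}|w|^2$ vanishes initially, and hence identically.
\end{proof}

\begin{lemma}\label{higher}
Let $\f$ be a regular solution with $\sqrt{\det\gind}\le J$, and let $\ell\ge1$.
\begin{enumerate}[\normalfont(a)]
\item If $|A|\le1/r$ on $[t_0-r^2,t_0]$, then $|\nabla^\ell A|\le c(\ell,m,J)\,r^{-\ell-1}$ on $\M_{t_0}$.
\item On $[0,1]$, $|\nabla^\ell A|$ is bounded in terms of $\ell$, $m$, $J$, $\sup|A|$ and $\sup_{\M_0}|\nabla^jA|$, $1\le j\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any codimension the functions $u_\ell=|\nabla^\ell A|^2$, $\ell\ge0$, satisfy
$$\heat u_\ell\le-2u_{\ell+1}+c(\ell,m)\sum_{i+j+k=\ell}\sqrt{u_iu_ju_ku_\ell}\,;$$
see \cite{AB} or \cite{Smoczyk}. Suppose $u_0,\dots,u_{\ell-1}$ are already bounded on an interval $[t_1,1]\subset[0,1]$. There we have $\heat u_\ell\le c(1+u_\ell)$ and $\heat u_{\ell-1}\le c-2u_\ell$, with $c$ depending only on $\ell$, $m$ and these bounds. Therefore
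$$e^{-ct}(1+u_\ell)\qquad\text{and}\qquad(t-t_1)u_\ell+(1+c)u_{\ell-1}+c(2+c)(1-t)$$
are subsolutions. The first one, with $t_1=0$, gives (b) by induction. For (a), normalize so that $r=t_0=1$. The second one, with $t_1=1-2^{1-\ell}$, then bounds $u_\ell$ on $[1-2^{-\ell},1]$, again by induction.
\end{proof}

\section{Jacobi fields on area decreasing graphs}\label{sec3}

From now on $A_{ij}:=A(e_i,e_j)$ refers to an orthonormal tangent frame. For a normal field $\xi$ put $A^\xi:=\langle A,\xi\rangle$. We call $\xi$ a \emph{\textsc{Jacobi} field} if
$$\bigl(\nabla^\perp_{d/dt}-\Delta^\perp\bigr)\xi=\langle A^\xi,A\rangle:=\sum_{i,j}\langle A_{ij},\xi\rangle A_{ij}.$$
The evolution equation of the mean curvature says that $\H$ is such a field; see \cite{AB} or \cite{Smoczyk}. Every \textsc{Jacobi} field satisfies
\begin{equation}\label{length}
\tfrac12\heat|\xi|^2=|A^\xi|^2-|\nabla^\perp\xi|^2 .
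\end{equation}
Since $|A^\xi|\le|A||\xi|$ and $|\nabla|\xi||\le|\nabla^\perp\xi|$, this implies
\begin{equation}\label{sub}
\heat|\xi|\le|A|^2|\xi|,\quad\text{where }\xi\ne0 .
\end{equation}

\begin{lemma}\label{jacobi}
The fields $v^\perp$, for constant $v\in\R^{m+2}$, and $\W:=\F^\perp-(2t+1)\H$ are \textsc{Jacobi} fields.
\end{lemma}

\begin{proof}
Let $\X=\kappa\F+v$ with $\kappa\in\R$. The derivative of $\X$ along $e_i$ is $\kappa e_i$. Its normal and tangential parts give
\begin{equation}\label{gradX}
\nabla_i^\perp\X^\perp=-A(e_i,\X^\top),\qquad\nabla_i\X^\top=\kappa e_i+\sum_j\langle A_{ij},\X^\perp\rangle e_j .
\end{equation}
With \textsc{Codazzi}'s equation we obtain
$$\Delta^\perp\X^\perp=-\nabla^\perp_{\X^\top}\H-\kappa\H-\langle A^{\X^\perp},A\rangle .$$
Moreover, $\dt\X=\kappa\H$ and $(\dt\X^\top)^\perp=\nabla^\perp_{\X^\top}\H$. Consequently,
$$\bigl(\nabla^\perp_{d/dt}-\Delta^\perp\bigr)\X^\perp=2\kappa\H+\langle A^{\X^\perp},A\rangle .$$
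Now take $\kappa=0$ for $v^\perp$, and $\kappa=1$, $v=0$ for $\W$.
\end{proof}

The function $\pind$ is built from two of these fields, so its evolution can be read off from \eqref{length}.

\begin{lemma}[\cite{STW}, \cite{ASS}]\label{evolq}
Where $\pind>0$, the function $\qind:=\sqrt\pind$ satisfies $\heat\qind\ge|A|^2\qind$.
\end{lemma}

\begin{proof}
Fix a point, use the frame of Section \ref{sec1}, and let $v_a=(0,\beta_a)$. By \eqref{frame},
$$\pind=c_1^2c_2^2-s_1^2s_2^2=1-s_1^2-s_2^2=|v_1^\perp|^2+|v_2^\perp|^2-1 .$$
The last expression does not depend on the orthonormal basis of $\R^2$. It therefore represents $\pind$ at all points, with $v_1,v_2$ constant. Write $A^a=A^{\nu_a}$ and $b_a=s_ac_a$, and define vectors $Y,Z\in\R^m$ by $Y_k=A^1_{1k}$ and $Z_k=A^2_{2k}$. At the chosen point \eqref{gradX} gives $\nabla_k^\perp v_a^\perp=-s_aA_{ak}$. Hence $\nabla\pind=-2(b_1Y+b_2Z)$, and by \eqref{length}
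$$\tfrac12\heat\pind=\sum_{a=1}^2\Bigl(c_a^2|A^a|^2-s_a^2\sum_k|A_{ak}|^2\Bigr).$$
Inserting $c_1^2=\pind+s_2^2$ and $c_2^2=\pind+s_1^2$, we find
\begin{align*}
\tfrac12\heat\pind-\pind|A|^2&=s_2^2\Bigl(|A^1|^2-\sum_k(A^1_{2k})^2-|Z|^2\Bigr)+s_1^2\Bigl(|A^2|^2-\sum_k(A^2_{1k})^2-|Y|^2\Bigr)\\
&\ge(s_2^2-s_1^2)\bigl(|Y|^2-|Z|^2\bigr).
\end{align*}
Since $\pind(s_2^2-s_1^2)=b_2^2-b_1^2$, multiplication by $\pind$ yields
$$\pind\bigl(\tfrac12\heat\pind-\pind|A|^2\bigr)\ge|b_2Y+b_1Z|^2-|b_1Y+b_2Z|^2\ge-\tfrac14|\nabla\pind|^2=-\pind|\nabla\qind|^2 .$$
This is the claim, because $\tfrac12\heat\pind=\qind\,\heat\qind-|\nabla\qind|^2$.
\end{proof}

\begin{corollary}\label{preserved}
Along a regular solution the inequality $\pind\ge\varepsilon>0$ is preserved.
\end{corollary}

\begin{proof}
The function $t\mapsto\inf_{\M_t}\pind$ is continuous, since $\partial_t\D\f$ is bounded on compact intervals. If it drops below $\varepsilon$, let $t_1$ be the first time at which it takes some value $\varepsilon'\in(0,\varepsilon)$. On $[0,t_1]$ the function $\max\{\sqrt\varepsilon-\qind,0\}^3$ is a subsolution, being a convex non-increasing function of $\qind$. It vanishes initially, and hence also at $t_1$. This is a contradiction.
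\end{proof}

In the rest of the paper $\f$ is a regular solution with $\pind\ge\varepsilon$. Then $1+|\D\f|^2\le\det\gind\le1/\varepsilon$, so we may take $J=\varepsilon^{-1/2}$. The letter $C$ denotes constants that depend only on $m$ and $\varepsilon$, and $N$ is the smallest even integer greater than $2/\sqrt\varepsilon$.

\begin{proposition}[Mean value inequality for \textsc{Jacobi} fields]\label{key}
Each field $\xi$ of Lemma \ref{jacobi} satisfies
$$|\xi(\x,t)|^N\le C\int_{\R^m}|\xi(\x+r\z,t-r^2)|^N\,d\gamma(\z),\qquad0<r^2\le t .$$
\end{proposition}

\begin{proof}
Let $\varphi:=N\qind-1$. Then $1\le\varphi\le N-1$, and by Lemma \ref{evolq}
\begin{equation}\label{super}
\heat\varphi\ge|A|^2(\varphi+1)\ge\frac{N}{N-1}|A|^2\varphi .
\end{equation}
The function $u:=|\xi|^N\varphi^{1-N}$ is smooth, and it has polynomial growth together with its derivatives. At zeros of $\xi$ we have $\heat u=0$, because $N\ge4$. Elsewhere the chain rule, \eqref{sub} and \eqref{super} give
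$$\frac{\heat u}{u}=N\frac{\heat|\xi|}{|\xi|}-(N-1)\frac{\heat\varphi}{\varphi}-N(N-1)\Bigl|\nabla\log\frac{|\xi|}{\varphi}\Bigr|^2\le0 .$$
So $u$ is a subsolution with $N^{1-N}|\xi|^N\le u\le|\xi|^N$, and Proposition \ref{mvi} applies.
\end{proof}

\section{Longtime existence}\label{sec4}

We first show that $\D\f$ has a modulus of continuity which is independent of the initial data. The idea is that $\D\f$ is nearly constant in the mean at some earlier time, and that Proposition \ref{key} turns this into a pointwise statement.

\begin{proposition}\label{modulus}
For each $\eta>0$ there is $\theta\in(0,1)$, depending only on $\eta$, $m$ and $\varepsilon$, such that
$$|\D\f(\x,t_0)-\D\f(\x_0,t_0)|\le\eta,\quad\text{whenever }|\x-\x_0|\le\theta\sqrt{t_0}.$$
\end{proposition}

\begin{proof}
After a translation and a parabolic dilation we have $\x_0=0$ and $t_0=1$. By Lemma \ref{evolq}, $u=1-\qind$ is a subsolution with $u\le1$ and $|\heat u|\ge\sqrt\varepsilon\,|A|^2$. Hence Proposition \ref{mvi} gives
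\begin{equation}\label{energy}
\int_0^1\int_{\M_t}|A|^2\rho\,d\mu_t\,dt\le C .
\end{equation}
Let $R>1$, let $B_R\subset\R^m$ be the ball of radius $R$ about the origin, and write $C_R$ for constants depending only on $R$, $m$ and $\varepsilon$. Substitute $\x=r\z$, $t=1-r^2$, and put
$$G_r(\z):=\D\f(r\z,1-r^2),\qquad0<r\le1 .$$
By Corollary \ref{height} and the slope bound, $|\F(r\z,1-r^2)-\F(0,1)|\le C(1+|\z|)r$. Thus $\rho\,d\mu_t\ge C_R^{-1}d\z$ for $\z\in B_R$. Since also $|\D G_r|=r|\D^2\f|\le Cr|A|$, the estimate \eqref{energy} implies
$$\int_0^1\int_{B_R}|\D G_r|^2\,d\z\,\frac{dr}{r}\le C_R .$$
Given $\theta\in(0,1)$, we can therefore pick $r\in[\theta,1]$ for which the inner integral is at most $C_R/|\log\theta|$. Let the matrix $P$ be the mean value of $G_r$ on $B_R$. Then $|P|\le C$, and by the \textsc{Poincar\'e} inequality
$$\int_{B_R}|G_r-P|^2\,d\z\le\frac{C_R}{|\log\theta|}.$$
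For $\alpha\in\R^m$ the vector $(\alpha,\D\f(\alpha))$ is tangent, so
$$(\alpha,P\alpha)^\perp=\bigl(0,(P-\D\f)\alpha\bigr)^\perp .$$
Apply Proposition \ref{key} to these \textsc{Jacobi} fields, with $\alpha$ running through an orthonormal basis, and use \eqref{perp}. For $|\x|\le\theta$ we have $|\x/r|\le1$, and since $|G_r-P|\le C$ we obtain
$$|\D\f(\x,1)-P|^N\le C\int_{\R^m}|G_r(\x/r+\z)-P|^N\,d\gamma(\z)\le\frac{C_R}{|\log\theta|}+C\,\gamma\bigl(\R^m\setminus B_{R-1}\bigr).$$
Choose first $R$ large and then $\theta$ small, so that the right hand side is at most $(\eta/2)^N$. The triangle inequality finishes the proof.
\end{proof}

\begin{proposition}[Interior estimates]\label{interior}
For each $\ell\ge0$ there is a constant $D(\ell)$, depending only on $\ell$, $m$ and $\varepsilon$, such that
$$t^{\ell+1}|\nabla^\ell A|^2\le D(\ell).$$
\end{proposition}

\begin{proof}
We work on a compact interval $[0,T]$, where
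$$K:=\max\Bigl\{1,\sup_{\R^m\times[0,T]}\sqrt t\,|\D^2\f|\Bigr\}$$
is finite. For $t\in(0,T]$ and $r=\sqrt t/(2K)$ we have $|A|\le1/r$ on $[t-r^2,t]$. By Lemma \ref{higher}(a),
$$|\nabla^\ell A|\le c(\ell,m,\varepsilon)\bigl(K/\sqrt t\,\bigr)^{\ell+1},\quad\text{and in particular}\quad|\D^3\f|\le C_1K^2/t,$$
with $C_1=C_1(m,\varepsilon)$. It remains to bound $K$.

Define $\sigma\in(0,1)$ by $\sqrt m\,(1+C_1)\sigma=1/2$, and let $\theta$ be the number that Proposition \ref{modulus} assigns to $\eta=\sigma^2$. Suppose $K>1/\theta$. Then $h:=\sigma\sqrt t/K\le\theta\sqrt t$, and \textsc{Taylor}'s formula gives, for each unit vector $\alpha\in\R^m$,
$$h\,|\partial_\alpha\D\f(\x,t)|\le|\D\f(\x+h\alpha,t)-\D\f(\x,t)|+h^2C_1K^2/t\le(1+C_1)\sigma^2 .$$
Hence $\sqrt t\,|\D^2\f|\le K/2$ on $\R^m\times[0,T]$. As $K>1$, this contradicts the definition of $K$. So $K\le1/\theta$.
\end{proof}

\begin{theorem}[Longtime solution]\label{longtime}
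Let $\M_0$ be the graph of a smooth map $\f_0:\R^m\to\R^2$ with $\pind\ge\varepsilon>0$ and $\sup_{\M_0}|\nabla^\ell A|<\infty$ for all $\ell\ge0$. Then \eqref{graph} has a unique regular solution on $[0,\infty)$. The graphs $\M_t$ solve \eqref{mcf} and satisfy
$$\pind\ge\varepsilon,\qquad|\nabla^\ell A|\le C(\ell),\qquad t^{\ell+1}|\nabla^\ell A|^2\le D(\ell),$$
for all $t\ge0$ and $\ell\ge0$. Here $D(\ell)$ depends only on $\ell$, $m$ and $\varepsilon$. For $\ell\ge1$, the constant $C(\ell)$ depends only on $\ell$, $m$, $\varepsilon$, $C(0)$ and $\sup_{\M_0}|\nabla^jA|$, $1\le j\le\ell$.
\end{theorem}

\begin{proof}
Each $\D^\ell\f_0$, $\ell\ge1$, is bounded. By Proposition \ref{short} there is a unique regular solution on a maximal interval $[0,T)$, and Corollary \ref{preserved} and Proposition \ref{interior} apply to it. If $T$ were finite, each $\D^\ell\f$, $\ell\ge1$, would be bounded on $[T/2,T)$, and by \eqref{graph} so would all time derivatives. The solution would then extend regularly to $t=T$, and beyond $T$ by Proposition \ref{short}. Hence $T=\infty$. For $t\ge1$ the bounds $C(\ell)$ are given by Proposition \ref{interior}. For $t\le1$ they follow from regularity if $\ell=0$, and from Lemma \ref{higher}(b) if $\ell\ge1$.
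\end{proof}

\begin{remark}
The \textsc{Bernstein} property is now a consequence of the estimates. If $\M_0$ in Theorem \ref{longtime} is minimal, then the solution is static, and $t|A|^2\le D(0)$ forces $\M_0$ to be a plane.
\end{remark}

\section{Asymptotic convergence}\label{sec5}

Following \cite{EH}, put $s=\frac12\log(2t+1)$ and $\tilde\F=e^{-s}\F$. This solves the normalized flow $\frac{d}{ds}\tilde\F=\tilde\H-\tilde\F$, and $\tilde\M_s=e^{-s}\M_t$ is the graph of
$$\tilde\f(\x,s)=e^{-s}\f(e^s\x,t).$$
Since $\tilde\H=e^s\H$, the normal velocity of $\tilde\M_s$ is
\begin{equation}\label{velocity}
(0,\partial_s\tilde\f)^\perp=\tilde\H-\tilde\F^\perp=-e^{-s}\,\W(e^s\x,t).
\end{equation}
Condition \eqref{cone} becomes weaker as $\delta$ decreases, so we may assume $\delta\le1$.

\begin{theorem}[Asymptotic convergence]\label{asymp}
Let $\M_0$ be as in Theorem \ref{longtime}, and suppose it satisfies \eqref{cone} with $0<\delta\le1$. Then, as $s\to\infty$, the maps $\tilde\f(\cdot,s)$ converge smoothly on compact sets to a map $\f_\infty:\R^m\to\R^2$. The graph of $\f_\infty$ satisfies $\pind\ge\varepsilon$ and the self-expander equation $\H=\F^\perp$. Moreover,
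$$|\tilde\f-\f_\infty|+|\tilde\H-\tilde\F^\perp|\le c\,e^{-\delta s}(1+|\x|)^{1-\delta},$$
with a constant $c$ that depends only on the initial data.
\end{theorem}

\begin{proof}
On $\M_0$ the mean curvature is bounded and $\F$ grows linearly in $\x$. So \eqref{cone} gives $|\W(\x,0)|\le c(1+|\x|)^{1-\delta}$. From Proposition \ref{key} with $r=\sqrt t$ we get
$$|\W(\x,t)|^N\le c\int_{\R^m}\bigl(1+|\x|+\sqrt t\,|\z|\bigr)^{(1-\delta)N}d\gamma(\z)\le c\,\bigl(1+|\x|+\sqrt t\,\bigr)^{(1-\delta)N}.$$
Since $1+\sqrt t\le2e^s$, it follows from \eqref{velocity} and \eqref{perp} that
$$|\partial_s\tilde\f|+|\tilde\H-\tilde\F^\perp|\le c\,e^{-\delta s}(1+|\x|)^{1-\delta}.$$
Integration in $s$ shows that $\tilde\f$ converges to a limit $\f_\infty$ at the stated rate. By Proposition \ref{interior} and the slope bound, each $\D^\ell\tilde\f$, $\ell\ge1$, is bounded uniformly for $s\ge1$. Hence the convergence is smooth on compact sets. The inequality $\pind\ge\varepsilon$ is scale invariant and passes to the limit, and $\tilde\H-\tilde\F^\perp$ tends to zero.
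\end{proof}

\begin{corollary}
For each $m\ge2$ there is a smooth uniformly area decreasing map $\R^m\to\R^2$ whose graph is a self-expander that lies in no hyperplane.
\end{corollary}

\begin{proof}
Let $\phi(\x)=b\,(|\x|,x_1^2/|\x|)$ and $\f_0=\chi\phi$, where $\chi$ is smooth, vanishes near the origin and equals $1$ outside $B_1$. For small $b>0$ the hypotheses of Theorem \ref{asymp} hold, because $\F^\perp=0$ outside $B_1$. Corollary \ref{height} gives $|\f-\phi|\le c(1+\sqrt t)$. As $\phi$ is homogeneous of degree one, we conclude that $|\f_\infty-\phi|\le c$. If the graph of $\f_\infty$ were contained in a hyperplane, then by scaling the graph of $\phi$ would lie in a hyperplane through the origin. But the functions $x_1,\dots,x_m$, $|\x|$ and $x_1^2/|\x|$ are linearly independent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
B.\,Andrews and C.\,Baker,
\emph{Mean curvature flow of pinched submanifolds to spheres},
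J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{AJ}
R.\,Assimos and J.\,Jost,
\emph{The geometry of maximum principles and a Bernstein theorem in codimension 2},
arXiv:1811.09869 (2018).

\bibitem{ASS}
R.\,Assimos, A.\,Savas-Halilaj and K.\,Smoczyk,
\emph{Graphical mean curvature flow with bounded bi-Ricci curvature},
Calc. Var. \textbf{62} (2023), Paper No. 12.

\bibitem{CCH}
A.\,Chau, J.\,Chen and W.\,He,
\emph{Lagrangian mean curvature flow for entire Lipschitz graphs},
Calc. Var. \textbf{44} (2012), 199--220.

\bibitem{Ecker}
K.\,Ecker,
\emph{Regularity theory for mean curvature flow},
Prog. Nonlinear Differ. Equ. Appl. \textbf{57}, Birkh\"auser, 2004.

\bibitem{EH}
K.\,Ecker and G.\,Huisken,
\emph{Mean curvature evolution of entire graphs},
Ann. of Math. (2) \textbf{130} (1989), 453--471.

\bibitem{Hamilton}
R.\,S.\,Hamilton,
\emph{Monotonicity formulas for parabolic flows on manifolds},
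Comm. Anal. Geom. \textbf{1} (1993), 127--137.

\bibitem{HJW}
S.\,Hildebrandt, J.\,Jost and K.-O.\,Widman,
\emph{Harmonic mappings and minimal submanifolds},
Invent. Math. \textbf{62} (1980), 269--298.

\bibitem{Huisken}
G.\,Huisken,
\emph{Asymptotic behavior for singularities of the mean curvature flow},
J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{JK}
W.\,J\"ager and H.\,Kaul,
\emph{Uniqueness and stability of harmonic maps and their Jacobi fields},
Manuscripta Math. \textbf{28} (1979), 269--291.

\bibitem{Kendall}
W.\,S.\,Kendall,
\emph{Convexity and the hemisphere},
J. London Math. Soc. (2) \textbf{43} (1991), 567--576.

\bibitem{LO}
H.\,B.\,Lawson and R.\,Osserman,
\emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system},
Acta Math. \textbf{139} (1977), 1--17.

\bibitem{LW}
T.-K.\,Lee and M.-T.\,Wang,
\emph{Almost isoclinic Lagrangian mean curvature flow},
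arXiv:2611.36660 (2026).

\bibitem{Lubbe}
F.\,Lubbe,
\emph{Evolution of area-decreasing maps between two-dimensional Euclidean spaces},
J. Geom. Anal. \textbf{28} (2018), 3928--3949.

\bibitem{SS}
A.\,Savas-Halilaj and K.\,Smoczyk,
\emph{Codimension two mean curvature flow of entire graphs},
arXiv:2403.10739 (2024).

\bibitem{Smoczyk}
K.\,Smoczyk,
\emph{Mean curvature flow in higher codimension: introduction and survey},
Global Differential Geometry, Springer Proceedings in Mathematics (2012), 231--274.

\bibitem{STW}
K.\,Smoczyk, M.-P.\,Tsui and M.-T.\,Wang,
\emph{Curvature decay estimates of graphical mean curvature flow in higher codimensions},
Trans. Amer. Math. Soc. \textbf{368} (2016), 7763--7775.

\bibitem{Wang}
M.-T.\,Wang,
\emph{Long-time existence and convergence of graphic mean curvature flow in arbitrary codimension},
Invent. Math. \textbf{148} (2002), 525--543.

\bibitem{White}
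B.\,White,
\emph{A local regularity theorem for mean curvature flow},
Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\end{thebibliography}
\end{document}
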